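\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQt}{\int_{Q_t}}
\newcommand{\iQtau}{\int_{Q_\tau}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bz}{\beta^\circ}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\sign}{sign}

\title{On a duality estimate and the contraction principle\\
for a nonlocal Cahn--Hilliard type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colli, Gilardi and Sprekels studied a nonlocal form of Podio-Guidugli's
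model of phase segregation, in which a parabolic equation for the chemical
potential $\mu$ is coupled to a differential inclusion for the order
parameter~$\rho$. Their existence proof combines two approximation schemes
with Tikhonov's fixed point theorem, and they treat uniqueness separately,
under stronger hypotheses. We obtain both results from one application of
the contraction principle in~$L^2$. Although $\dt\rho$ is a coefficient of
the parabolic equation, the difference of two chemical potentials can be
estimated by the difference of the order parameters alone, without
derivatives. This is seen by testing with the solution to the adjoint
problem. The proof also shows that uniqueness requires no extra hypothesis
and that the coupling function need not be concave.
\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{align}
 &\bigl(1+2g(\rho)\bigr)\,\dt\mu+\mu\,g'(\rho)\,\dt\rho-\Delta\mu=0,
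 \label{I1}\\
 &\dt\rho+B[\rho]+F'(\rho)=\mu\,g'(\rho),
 \label{I2}
\end{align}
for an order parameter $\rho$ and a chemical potential $\mu$ in a
three-dimensional body. It goes back to the model of phase segregation on
an atomic lattice due to Podio-Guidugli~\cite{Podio}. The function $g$ is
nonnegative, and the nonlocal operator $B$, for instance a convolution in
space, describes long-range interactions. The double-well potential $F$
may be of polynomial, logarithmic or double-obstacle type. Accordingly,
$F'$ stands for the sum of a maximal monotone graph $\beta$ and a Lipschitz
function~$\pi$.

The local model, with $-\sigma\Delta\rho$ instead of $B[\rho]$, was
analyzed in \cite{CGPS,CGPSgen}, and its limit as $\sigma\to0$ in
\cite{CGKSvd,CGKScd,CGSreg}. For the limit problem, the uniqueness proofs
of \cite{CGKSvd,CGKScd} use the boundedness of $\mu$ and $\dt\rho$ and a
pointwise $L^1$ estimate in time for the difference of two derivatives
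$\dt\rho$. A shorter proof, for smooth potentials and smoother data, is
given in \cite[Thm.~3.6]{CGSreg}.

The nonlocal system \eqref{I1}--\eqref{I2} was introduced by Colli, Gilardi
and Sprekels in~\cite{CGS}. They solve \eqref{I2} for given $\mu$ by Yosida
regularization, truncation, an inner contraction argument and compactness.
They solve \eqref{I1} for given $\rho$ by smoothing the coefficients. Then
they prove that the composite map is weakly continuous and apply Tikhonov's
theorem. Regularity and uniqueness are treated under stronger hypotheses,
by means of two further auxiliary problems, a boundedness proof from
\cite{CGPS} and the method of~\cite{CGKSvd}. The subsequent paper
\cite{CGSoc} on optimal control takes existence from~\cite{CGS}, and we
know of no other proof in this generality.

We give a shorter proof of both theorems of~\cite{CGS}. It rests on two
observations. The first is that the adjoint of the linear operator acting
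on $\mu$ in \eqref{I1} is the same operator with time reversed. Hence the
adjoint solution is as regular as $\mu$ itself, and it can absorb the time
derivative that falls on the difference of two order parameters. This gives
\[
 \norm{\mu_1-\mu_2}_{L^2(0,t;L^2(\Omega))}
 \le c\,\norm{\rho_1-\rho_2}_{L^\infty(0,t;L^2(\Omega))}.
\]
The second is that $w=\mu g'(\rho)-\pi(\rho)-B[\rho]$ is a convenient
unknown, because for given $w$ equation \eqref{I2} is the textbook
inclusion $\dt\rho+\beta(\rho)\ni w$. The contraction principle for $w$
then yields existence and uniqueness together, on the whole time interval.
Neither the nonlinearities nor the coefficients are regularized, and no
compactness argument is applied to a nonlinear problem.

The remaining ingredients are known. The energy identity for \eqref{I1},
the resulting $L^{10/3}$ bound, and the tests by $\dt\mu$ and by powers of
$\beta(\rho)$ are taken from \cite{CGPS,CGS}; we prove what we need of
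them. Testing with an adjoint solution is Holmgren's classical method. It
was applied in \cite[Lemma~3.1]{CGSreg} to a linear equation associated
with \eqref{I1}, with fixed bounded coefficients, in order to identify a
weak solution. For duality estimates in reaction--diffusion and
cross-diffusion systems, see \cite{PS,BMM}. Exponentially weighted norms
are due to Bielecki~\cite{Bielecki}, the sign property \eqref{sign} is of
the type found in \cite{Brezis,BS}, and the boundedness of $\mu$ is
obtained by the level set method of De~Giorgi and
Stampacchia~\cite{Stampacchia}.

Section~\ref{Statement} contains the hypotheses and the two theorems, which
are proved in Sections~\ref{Existence} and~\ref{Uniqueness}. We close this
introduction with our notation and the classical facts that we use. Let
$\Omega\subset\R^3$ be a bounded smooth domain, $\partial_\nu$ the outward
normal derivative, and $T>0$. We put $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$ and
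\[
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
 W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\},
\]
and $\norm{\cdot}_p$ is the norm of $L^p(\Omega)$. The embeddings
\begin{equation}
 V\subset L^6(\Omega),\qquad W\subset L^\infty(\Omega),\qquad
 L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^{10/3}(Q)
 \label{emb}
\end{equation}
are continuous. Moreover, the following holds.
\begin{itemize}
\item[(a)] If $u\in V$ and $f\in H$ satisfy
$\iO\nabla u\cdot\nabla v=\iO fv$ for all $v\in V$, then $u\in W$,
$-\Delta u=f$ and $\norm u_W\le C_\Omega(\norm f_H+\norm u_H)$.
\item[(b)] For $\varepsilon>0$ and $f\in H$, the solution $u\in W$ to
$u-\varepsilon\Delta u=f$ satisfies $\norm u_H\le\norm f_H$ and
$u(x)=\iO G_\varepsilon(x,y)f(y)\,dy$. The Green function $G_\varepsilon$
is symmetric and nonnegative, and $\iO G_\varepsilon(x,y)\,dy=1$.
\item[(c)] Let $j:\R\to[0,+\infty]$ be convex and lower semicontinuous with
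$j(0)=0$. If $\rho_0\in H$, $j(\rho_0)\in L^1(\Omega)$ and $w\in L^2(Q)$,
then exactly one $\rho\in H^1(0,T;H)$ satisfies $\rho(0)=\rho_0$ and
$w-\dt\rho\in\partial j(\rho)$ a.e.\ in~$Q$
(see \cite[Prop.~2.16, Thms.~3.4 and~3.6]{Brezis}).
\end{itemize}
The letter $c$ denotes constants, not always the same, that are determined
by $\Omega$, $T$, the structure of the system and the initial data. We
write $c_R$ if there is an additional dependence on a number~$R$. The
positive constants $C_1,C_2,C_3$ are of the same kind as $c$, but keep
their values.

\section{Statement of the problem and results}
\label{Statement}

Our hypotheses on the local nonlinearities are:
\begin{align}
 &\beta:\R\to2^{\R}\ \text{ is maximal monotone, and }\ 0\in\beta(0);
 \label{hpbeta}\\
 &\pi:\R\to\R\ \text{ is Lipschitz continuous;}
 \label{hppi}\\
 &g:I\to[0,+\infty)\ \text{ is bounded and $C^1$, with $g'$ bounded and
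 Lipschitz continuous.}
 \label{hpg}
\end{align}
Here the interval $I$ is the closure of the domain $D(\beta)$. For
$r\in D(\beta)$, the element of $\beta(r)$ closest to zero is
called~$\bz(r)$. The operator $B:L^2(Q)\to L^2(Q)$ is required to map
$L^2(0,T;V)$ into itself and to satisfy, with a constant $C_B$ and for all
$t\in(0,T]$,
\begin{align}
 &\norm{B[u]-B[v]}_{L^2(Q_t)}\le C_B\norm{u-v}_{L^2(Q_t)}
 &&\text{for } u,v\in L^2(Q),
 \label{Blip}\\
 &\norm{B[v]}_{L^p(Q_t)}\le C_B\bigl(1+\norm v_{L^p(Q_t)}\bigr)
 &&\text{for } v\in L^p(Q),\ p\in\{\tfrac{10}3,6\},
 \label{Bp}\\
 &\Bigl|\iQt\nabla B[v]\cdot\nabla v\Bigr|
 \le C_B\bigl(1+\norm v_{L^2(0,t;V)}^2\bigr)
 &&\text{for } v\in L^2(0,T;V).
 \label{BV}
\end{align}
Convolution with the Newtonian potential is an example; see
\cite[Sect.~2]{CGS}. The initial data are subject to
\begin{align}
 &\mu_0\in V,\qquad \mu_0\ge0\ \text{ a.e.\ in }\Omega,
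 \label{hpmu}\\
 &\rho_0\in V,\qquad \rho_0\in D(\beta)\ \text{ a.e.\ in }\Omega,\qquad
 \rho_0\,|\bz(\rho_0)|^{7/3}\in L^1(\Omega).
 \label{hprho}
\end{align}
As in \cite{CGS}, a \emph{solution} is a triplet $(\mu,\rho,\xi)$ with
\begin{align}
 &\mu\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W^{2,3/2}(\Omega)),
 \qquad \mu\ge0\ \text{ a.e.\ in }Q,
 \label{regmu}\\
 &\rho\in L^\infty(0,T;V),\qquad \dt\rho\in L^{10/3}(Q),\qquad
 \xi\in L^2(Q),
 \label{regrho}
\end{align}
such that
\begin{align}
 &\bigl(1+2g(\rho)\bigr)\,\dt\mu+\mu\,g'(\rho)\,\dt\rho-\Delta\mu=0
 \quad\text{a.e.\ in }Q,
 \label{first}\\
 &\dt\rho+\xi+\pi(\rho)+B[\rho]=\mu\,g'(\rho),\qquad \xi\in\beta(\rho)
 \quad\text{a.e.\ in }Q,
 \label{second}\\
 &\partial_\nu\mu=0\ \text{ a.e.\ on }\partial\Omega\times(0,T),\qquad
 \mu(0)=\mu_0,\qquad\rho(0)=\rho_0.
 \label{ibc}
\end{align}

\begin{theorem}\label{ThmEx}
Let \eqref{hpbeta}--\eqref{hprho} hold. Then problem
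\eqref{first}--\eqref{ibc} has a solution in the class
\eqref{regmu}--\eqref{regrho}, with $\mu\in L^2(0,T;W)$ and
$\xi\in L^{10/3}(Q)$.
\end{theorem}

\begin{theorem}\label{ThmUn}
Under the same hypotheses, there is only one solution in the class
\eqref{regmu}--\eqref{regrho}. If, moreover,
\begin{equation}
 \mu_0\in L^\infty(\Omega)\quad\text{and}\quad
 \rho_0\,\bigl(\bz(\rho_0)\bigr)^5\in L^1(\Omega),
 \label{hpreg}
\end{equation}
then $\mu\in L^\infty(Q)$ and $\dt\rho,\,\xi\in L^6(Q)$.
\end{theorem}

\begin{remark}
Each of \eqref{hpbeta}--\eqref{hprho} is assumed in~\cite{CGS}, so these
statements contain Theorems~2.1 and~2.2 of that paper. There, uniqueness is
asserted only under \eqref{hpreg}, and $g$ is also required to be $C^2$ and
concave, which forces it to be constant if $D(\beta)=\R$.
\end{remark}

\begin{remark}
The uniqueness proof in the arXiv version of \cite{CGS} bounds the
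difference of the two terms $\mu_ig'(\rho_i)\dt\rho_i$ pointwise by a
multiple of $|\mu_1-\mu_2|+|\rho_1-\rho_2|+|\dt\rho_1-\dt\rho_2|$. In
\cite{CGKSvd,CGKScd}, this step relies on $\dt\rho_i\in L^\infty(Q)$,
whereas only $\dt\rho_i\in L^6(Q)$ is established under \eqref{hpreg}. Our
proof does not use that inequality.
\end{remark}

\section{Existence}
\label{Existence}

We construct maps $w\mapsto\rho$ and $g(\rho)\mapsto\mu$ and look for a
fixed point of
\begin{equation}
 \calF(w):=\mu\,g'(\rho)-\pi(\rho)-B[\rho].
 \label{defF}
\end{equation}
Space derivatives of $\rho$ play no role in this argument. They are
estimated at the end.

\step{Construction of the first map}
Write $\beta=\partial j$, where $j\ge0$ is convex and lower semicontinuous
and $j(0)=0$. The function $j(\rho_0)$ is integrable, since
$j(\rho_0)\le\rho_0\bz(\rho_0)\le|\rho_0|(1+|\bz(\rho_0)|^{7/3})$. By~(c),
each $w\in L^2(Q)$ determines a unique pair
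$(\rho,\xi)\in H^1(0,T;H)\times L^2(Q)$ such that
\begin{equation}
 \dt\rho+\xi=w,\quad \xi\in\beta(\rho)\quad\text{a.e.\ in }Q,\qquad
 \rho(0)=\rho_0.
 \label{incl}
\end{equation}
For two data $w_1,w_2$, monotonicity gives
$\frac12\frac d{dt}\norm{\rho_1-\rho_2}_H^2
\le\norm{w_1-w_2}_H\norm{\rho_1-\rho_2}_H$, and so
\begin{equation}
 \norm{\rho_1-\rho_2}_{L^\infty(0,t;H)}\le\norm{w_1-w_2}_{L^1(0,t;H)}
 \quad\text{for } t\in(0,T].
 \label{rholip}
\end{equation}
We claim that, for $2\le p<\infty$ and $t\in(0,T]$,
\begin{equation}
 \iQt|\xi|^p\le p\iO|\rho_0|\,|\bz(\rho_0)|^{p-1}+\iQt|w|^p.
 \label{xip}
\end{equation}
For $n\in\mathbb N$, put
\[
 \theta(s):=\min\{|s|,n\}^{p-1}\sign s\quad(s\in\R),\qquad
 \psi(r):=\int_0^r\theta(\bz(s))\,ds\quad(r\in I).
\]
Then $\psi$ is nonnegative and Lipschitz continuous, and
$\psi(\rho_0)\le|\rho_0|\,|\bz(\rho_0)|^{p-1}$. By monotonicity,
$\psi(r')-\psi(r)\ge\theta(\eta)(r'-r)$ whenever $\eta\in\beta(r)$ and
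$r'\in I$. Thus, for a.e.\ $(x,t)$, the function
$s\mapsto\psi(\rho(x,s))-\theta(\xi(x,t))\rho(x,s)$ is minimal at $s=t$,
which shows that $\dt\psi(\rho)=\theta(\xi)\dt\rho$ a.e.\ in~$Q$. We
multiply \eqref{incl} by $\theta(\xi)$ and set $\xi_n:=\min\{|\xi|,n\}$.
Young's inequality yields
\[
 \iQt\xi_n^p\le\iQt\xi\,\theta(\xi)
 \le\iO\psi(\rho_0)+\frac1p\iQt|w|^p+\frac{p-1}p\iQt\xi_n^p,
\]
and \eqref{xip} follows as $n\to\infty$.

\step{Construction of the second map}
For $\tau\in(0,T]$, let
\[
 \calX_\tau:=H^1(0,\tau;H)\cap L^\infty(0,\tau;V)\cap L^2(0,\tau;W),
\]
with the sum of the three norms. We call $\gamma\in H^1(0,\tau;L^3(\Omega))$
\emph{$R$-admissible} on $Q_\tau$ if
\[
 0\le\gamma\le\sup g\quad\text{and}\quad
 \norm{\dt\gamma}_{L^2(0,\tau;L^3(\Omega))}\le R,
\]
and we then set
\[
 L_\gamma u:=(1+2\gamma)\,\dt u+u\,\dt\gamma-\Delta u .
\]
Equation \eqref{first} reads $L_{g(\rho)}\mu=0$. If
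$u,v\in H^1(0,\tau;H)\cap L^\infty(0,\tau;V)$, then $\gamma$, $u$, $v$ are
absolutely continuous in time for a.e.~$x$, and each term in the Leibniz
formula for $\dt(\gamma uv)$ is integrable over~$Q_\tau$. This justifies
the integrations by parts in time below.

We first show that for $f\in L^2(Q_\tau)$ and $u_0\in V$ there exists
$u\in\calX_\tau$ with
\begin{equation}
 L_\gamma u=f,\qquad u(0)=u_0,\qquad
 \norm u_{\calX_\tau}\le c_R\bigl(\norm f_{L^2(Q_\tau)}+\norm{u_0}_V\bigr),
 \label{linear}
\end{equation}
where $c_R$ does not depend on~$\tau$. Project the equation and $u_0$ onto
the span of the first $n$ eigenfunctions of the Neumann Laplacian. This
gives a linear system of ordinary differential equations with coefficients
in $L^2(0,\tau)$, whose symmetric leading matrix is bounded below by the
identity. Let $u_n$ be its solution. We test by $\dt u_n$ and add
$\iO u_n\dt u_n$ to both sides. Since
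$\norm{u_n\dt\gamma}_H\le c\norm{\dt\gamma}_3\norm{u_n}_V$, we get
\[
 \norm{\dt u_n}_H^2+\frac d{dt}\norm{u_n}_V^2
 \le2\norm f_H^2+c\bigl(1+\norm{\dt\gamma}_3^2\bigr)\norm{u_n}_V^2.
\]
By Gronwall's lemma, $u_n$ obeys the bound in \eqref{linear} in the norm of
$H^1(0,\tau;H)\cap L^\infty(0,\tau;V)$. By linearity, a weak star limit
point $u$ solves the variational form of the problem. Finally,
$f-(1+2\gamma)\dt u-u\,\dt\gamma$ obeys a bound of the same form in
$L^2(Q_\tau)$, so (a) completes the proof of~\eqref{linear}.

Next, let $\tau=T$, and let $u\in\calX_T$ satisfy $L_\gamma u=0$. For
$k\ge0$ and $v:=(u-k)^+$ we have
\[
 \bigl((1+2\gamma)\dt u+u\,\dt\gamma\bigr)v
 =\dt\bigl((\tfrac12+\gamma)v^2\bigr)+k\,v\,\dt\gamma,
\]
and therefore
\[
 \iO\bigl(\tfrac12+\gamma(t)\bigr)v(t)^2+\iQt|\nabla v|^2
 =\iO\bigl(\tfrac12+\gamma(0)\bigr)v(0)^2-k\iQt v\,\dt\gamma .
\]
The last embedding in \eqref{emb} gives, with $c$ \emph{independent of $R$},
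\begin{equation}
 \norm{(u-k)^+}_{L^{10/3}(Q)}^2
 \le c\,\norm{(u(0)-k)^+}_H^2+c\,k\int_Q|\dt\gamma|\,(u-k)^+ .
 \label{energy}
\end{equation}
We apply this with $k=0$ to $u$ and to $-u$. It follows that
$\norm u_{L^{10/3}(Q)}\le c\norm{u(0)}_H$, and that $u\ge0$ if $u(0)\ge0$.
Consequently, the problem $L_\gamma\mu=0$, $\mu(0)=\mu_0$ has exactly one
solution $\mu=:\calS(\gamma)$ in $\calX_T$, and
\begin{equation}
 \mu\ge0,\qquad \norm\mu_{L^{10/3}(Q)}\le c,\qquad
 \norm\mu_{\calX_T}\le c_R .
 \label{mubounds}
\end{equation}

\step{The duality estimate}
Let $\gamma_1,\gamma_2$ be $R$-admissible on $Q$ with
$\gamma_1(0)=\gamma_2(0)$, and let $\mu_i:=\calS(\gamma_i)$. We prove that
\begin{equation}
 \norm{\mu_1-\mu_2}_{L^2(Q_\tau)}
 \le c_R\,\norm{\gamma_1-\gamma_2}_{L^\infty(0,\tau;H)}
 \quad\text{for }\tau\in(0,T].
 \label{key}
\end{equation}
The differences $m:=\mu_1-\mu_2$ and $\gamma:=\gamma_1-\gamma_2$ vanish at
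time zero and satisfy
\[
 L_{\gamma_1}m=-2\gamma\,\dt\mu_2-\mu_2\,\dt\gamma .
\]
Apply \eqref{linear} with the $R$-admissible coefficient
$\gamma_1(\tau-\cdot)$, the right-hand side $m(\tau-\cdot)$ and $u_0=0$.
Reversing time, we obtain $\varphi\in\calX_\tau$ such that
\[
 -(1+2\gamma_1)\,\dt\varphi-\varphi\,\dt\gamma_1-\Delta\varphi=m,\qquad
 \varphi(\tau)=0,\qquad
 \norm\varphi_{\calX_\tau}\le c_R\norm m_{L^2(Q_\tau)}.
\]
Then
$\varphi\,L_{\gamma_1}m-m^2
=\dt\bigl((1+2\gamma_1)m\varphi\bigr)+m\Delta\varphi-\varphi\Delta m$,
and the integral of this function over $Q_\tau$ is zero. So is the integral
of $\dt(\gamma\mu_2\varphi)$. Hence
\[
 \iQtau m^2
 =-\iQtau\bigl(2\gamma\,\dt\mu_2+\mu_2\,\dt\gamma\bigr)\varphi
 =\iQtau\gamma\,\bigl(\mu_2\,\dt\varphi-\varphi\,\dt\mu_2\bigr).
\]
No derivative of $\gamma$ is left. Since $W\subset L^\infty(\Omega)$, we
conclude that
\begin{align*}
 \norm m_{L^2(Q_\tau)}^2
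 &\le\norm\gamma_{L^\infty(0,\tau;H)}\int_0^\tau
 \bigl(\norm{\mu_2}_\infty\norm{\dt\varphi}_H
 +\norm\varphi_\infty\norm{\dt\mu_2}_H\bigr)\\
 &\le c\,\norm\gamma_{L^\infty(0,\tau;H)}
 \norm{\mu_2}_{\calX_T}\norm\varphi_{\calX_\tau}
 \le c_R\,\norm\gamma_{L^\infty(0,\tau;H)}\norm m_{L^2(Q_\tau)},
\end{align*}
which is \eqref{key}.

\step{The fixed point argument}
In this step, $p:=10/3$. Given $w\in L^p(Q)$, let $(\rho,\xi)$ solve
\eqref{incl}. From \eqref{xip}, \eqref{hprho}, $\dt\rho=w-\xi$ and
$\rho(t)=\rho_0+\int_0^t\dt\rho$ we infer that
\begin{equation}
 \norm{\rho(t)}_p^p+\iQt\bigl(|\dt\rho|^p+|\xi|^p\bigr)
 \le c\Bigl(1+\iQt|w|^p\Bigr).
 \label{rhop}
\end{equation}
As $\rho$ takes values in $I$ and $\dt g(\rho)=g'(\rho)\dt\rho$, the
function $g(\rho)$ is $R$-admissible for some~$R$. We may thus put
$\mu:=\calS(g(\rho))$ and define $\calF(w)$ by~\eqref{defF}. The $L^p$
bound in \eqref{mubounds} does not depend on $R$, so \eqref{hppi},
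\eqref{hpg} and \eqref{Bp} give
$\norm{\calF(w)}_{L^p(Q_t)}\le c\,(1+\norm\rho_{L^p(Q_t)})$. By
\eqref{rhop}, there is $C_1$ such that
\begin{equation}
 \iQt|\calF(w)|^p\le C_1+C_1\int_0^t\Bigl(\int_{Q_s}|w|^p\Bigr)ds
 \quad\text{for all } w\in L^p(Q),\ t\in(0,T].
 \label{growth}
\end{equation}
Therefore $\calF$ maps the set
\[
 \calK:=\Bigl\{w\in L^p(Q):\ \iQt|w|^p\le C_1e^{C_1t}\
 \text{ for all } t\in(0,T]\Bigr\}
\]
into itself. This set contains $0$ and is closed in $L^2(Q)$ by Fatou's
lemma.

By \eqref{rhop}, a single value of $R$, determined by the data, serves for
all $w\in\calK$. Let $w_1,w_2\in\calK$, with associated functions $\rho_i$
and~$\mu_i$. Using first \eqref{hppi}--\eqref{Blip}, and then
\eqref{mubounds}, \eqref{key} and \eqref{rholip}, we find that
\begin{align*}
 &\norm{\calF(w_1)-\calF(w_2)}_{L^2(Q_t)}\\
 &\quad\le c\,\norm{\mu_1-\mu_2}_{L^2(Q_t)}
 +c\bigl(1+\norm{\mu_2}_{L^2(0,T;L^\infty(\Omega))}\bigr)
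 \norm{\rho_1-\rho_2}_{L^\infty(0,t;H)}\\
 &\quad\le C_2\,\norm{w_1-w_2}_{L^1(0,t;H)}.
\end{align*}
For $\lambda>0$, we equip $L^2(Q)$ with the equivalent norm
$\norm v_*:=\sup_{0<t\le T}e^{-\lambda t}\norm v_{L^2(Q_t)}$. Let $h>0$.
Splitting $(0,t)$ at $(t-h)^+$ and applying the Schwarz inequality on each
part, we get
\[
 \norm v_{L^1(0,t;H)}
 \le\bigl(\sqrt T\,e^{-\lambda h}+\sqrt h\,\bigr)\,e^{\lambda t}\norm v_* .
\]
Choose first $h$ and then $\lambda$ so that
$C_2(\sqrt T e^{-\lambda h}+\sqrt h)\le1/2$. Then $\calF$ is a contraction
on $\calK$ for $\norm\cdot_*$, and it has exactly one fixed point
$w\in\calK$.

The associated triplet $(\mu,\rho,\xi)$ solves \eqref{first}--\eqref{ibc}.
By \eqref{mubounds} and \eqref{rhop}, it has all the properties stated in
Theorem~\ref{ThmEx}, except possibly $\rho\in L^\infty(0,T;V)$.

\step{Space regularity of the order parameter}
We test \eqref{second} by a smoothed version of $-\Delta\rho$. For
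$\varepsilon>0$, define $u\in H^1(0,T;W)$, $z$ and $E$ by
\[
 u-\varepsilon\Delta u=\rho,\qquad
 z:=-\Delta u=\frac{\rho-u}\varepsilon,\qquad
 E:=\iO\rho z=\norm{\nabla u}_H^2+\varepsilon\norm z_H^2 .
\]
The linear map $\rho(t)\mapsto z(t)$ is bounded and symmetric in $H$, so
$E'=2\iO z\,\dt\rho$. Moreover,
$E(0)=\iO\nabla\rho_0\cdot\nabla u(0)\le\norm{\nabla\rho_0}_H\,E(0)^{1/2}$,
whence $E(0)\le\norm{\nabla\rho_0}_H^2$. By~(b), $u$ takes values in $I$,
we have $\norm{u(t)}_H\le\norm{\rho(t)}_H\le c$, and, at almost every time,
\begin{equation}
 \iO\xi z=\frac1{2\varepsilon}\iO\iO G_\varepsilon(x,y)
 \bigl(\xi(x)-\xi(y)\bigr)\bigl(\rho(x)-\rho(y)\bigr)\,dx\,dy\ge0 .
 \label{sign}
\end{equation}
With the notation $N[v]:=\mu g'(v)-\pi(v)-B[v]$, equation \eqref{second}
reads $\dt\rho+\xi=N[\rho]$, and $N[u]\in L^2(0,T;V)$. Testing by $z$
therefore gives
\[
 \frac12E(t)\le\frac12\norm{\nabla\rho_0}_H^2
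 +\iQt\bigl(N[\rho]-N[u]\bigr)z+\iQt\nabla N[u]\cdot\nabla u .
\]
In the first integral we use $\rho-u=\varepsilon z$ and \eqref{Blip}. In
the second we use \eqref{BV} and
$|\nabla(\mu g'(u)-\pi(u))|\le c|\nabla\mu|+c(1+\mu)|\nabla u|$. This yields
\begin{align*}
 \iQt\bigl(N[\rho]-N[u]\bigr)z
 &\le c\int_0^t\bigl(1+\norm\mu_\infty\bigr)\,\varepsilon\norm z_H^2,\\
 \iQt\nabla N[u]\cdot\nabla u
 &\le c+c\int_0^t\bigl(1+\norm\mu_\infty\bigr)\norm{\nabla u}_H^2 .
\end{align*}
Thus $E(t)\le c+c\int_0^t(1+\norm\mu_\infty)E$. As
$\mu\in L^2(0,T;L^\infty(\Omega))$, Gronwall's lemma gives $E\le c$,
uniformly in~$\varepsilon$. Hence $\norm{u(t)}_V\le c$ and
$\norm{\rho(t)-u(t)}_H^2\le c\,\varepsilon$ for all~$t$. Letting
$\varepsilon\to0$, we obtain $\rho\in L^\infty(0,T;V)$, and
Theorem~\ref{ThmEx} is proved.\qed

\section{Uniqueness and regularity}
\label{Uniqueness}

Theorem~\ref{ThmUn} follows from the estimates already at hand. Let
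$(\mu,\rho,\xi)$ be any solution in the class
\eqref{regmu}--\eqref{regrho}. Both $\mu$ and $\rho$ belong to
$L^\infty(0,T;V)\subset L^6(Q)$, so \eqref{Bp} shows that
\[
 w:=\mu\,g'(\rho)-\pi(\rho)-B[\rho]\in L^6(Q).
\]

\step{Uniqueness}
The pair $(\rho,\xi)$ is the solution to \eqref{incl} for this $w$, and
$\gamma:=g(\rho)$ is $R$-admissible for some~$R$. The first two terms in
\eqref{first} belong to $L^2(Q)$, and hence so does $\Delta\mu$. By Green's
formula and the boundary condition,
$\iO\nabla\mu\cdot\nabla v=-\iO v\,\Delta\mu$ at almost every time, for
smooth $v$ and then by density for $v\in V$. Now (a) gives $\mu\in\calX_T$,
so that $\mu=\calS(\gamma)$ and $\calF(w)=w$. Gronwall's lemma applied to
\eqref{growth} shows that $w\in\calK$. Therefore $w$ is the fixed point
found in Section~\ref{Existence}, and it determines $\rho$, $\xi$
and~$\mu$.

\step{Regularity}
Assume \eqref{hpreg}. Estimate \eqref{xip} with $p=6$ gives
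$\xi\in L^6(Q)$. Hence $\dt\rho=w-\xi$ and $\dt\gamma=g'(\rho)\dt\rho$
belong to $L^6(Q)$ as well.

It remains to bound $\mu$ from above. For $k\ge k_0:=\norm{\mu_0}_\infty$,
let $A_k\subset Q$ be the set where $\mu>k$, and let $v:=(\mu-k)^+$. We use
\eqref{energy}, the inequality $kv\le\mu v$, and H\"older's inequality with
$\frac16+\frac16+\frac3{10}+\frac{11}{30}=1$, to obtain
\[
 \norm v_{L^{10/3}(Q)}^2
 \le c\,\norm\mu_{L^6(Q)}\norm{\dt\gamma}_{L^6(Q)}
 \norm v_{L^{10/3}(Q)}\,|A_k|^{11/30}.
\]
Setting $a(k):=|A_k|^{3/10}$, we deduce that
\[
 (l-k)\,a(l)\le\norm v_{L^{10/3}(Q)}\le C_3\,a(k)^{11/9}
 \quad\text{for } l>k\ge k_0 .
\]
Put $a_n:=2^{-n}|Q|^{3/10}$ and $k_{n+1}:=k_n+2C_3\,a_n^{2/9}$ for $n\ge0$.
By induction, $a(k_n)\le a_n$ for all~$n$. The sequence $\{k_n\}$ increases
to a finite limit $k_*$, and $a(k_*)\le a_n\to0$. Thus $0\le\mu\le k_*$
a.e.\ in~$Q$, which completes the proof of Theorem~\ref{ThmUn}.\qed

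\end{document}
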